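\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Ultraspecial groups of order $p^9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ultraspecial groups have been classified in orders $p^3$ and $p^6$. We classify
those of order $p^9$ by finding, for every prime power $q$, all
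three-dimensional spaces of alternating forms on $\Fq^6$ whose nonzero members
are nondegenerate. There are $p+2$ isoclinism classes for odd $p$ and three for
$p=2$, and we obtain the exact number of isomorphism classes for every prime.
\end{abstract}

\section{Introduction}\label{s:intro}

Work on semi-extraspecial groups has produced: the basic bounds and examples
\cite{Be}; a study of their abelian subgroups and the classification in order
$p^6$ and exponent $p$ \cite{Ve}; a description, by means of semifields, of the
groups having an abelian subgroup of the largest possible order \cite{Le2}; the
enumeration of the isoclinism classes with derived subgroup of order $p^2$
\cite{LeMa}. In his survey \cite{Le}, Lewis raises the problem of counting these
groups, and the ultraspecial ones in particular. The first case left open by
these results is that of the ultraspecial groups of order $p^9$. Those with two
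abelian subgroups of order $p^6$ come, up to isoclinism, from the semifields of
order $p^3$, which were classified by Menichetti \cite{Me}. There are others:
examples with no such subgroup are recorded in \cite{Le,Ve} for $p=2,3,5,7$.
Other groups of order $p^9$ are treated in \cite{SV,Ty,VL}.

A finite $p$-group $G$ is \emph{semi-extraspecial} if $G/Z$ is extraspecial for
every maximal subgroup $Z$ of its centre. These are exactly the Camina groups of
class two. In such a group $G'$ is the centre, $G'$ and $G/G'$ are elementary
abelian, and $|G'|^2\le|G:G'|$. If equality holds, $G$ is \emph{ultraspecial}.
We refer to \cite{Le} for these facts and for the next result.

\begin{theorem}[{\cite{Ve}, \cite[Section 7]{Le}}]
The ultraspecial groups of order $p^6$ are all isoclinic. For odd $p$ they form
$p+3$ isomorphism classes.
\end{theorem}

Let $V$ and $W$ be $\Fq$-spaces of dimensions six and three. Call an alternating
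bilinear map $\beta\colon V\times V\to W$ \emph{nonsingular} if $\lambda\circ\beta$
is nondegenerate for every nonzero $\lambda\in W^*$, or equivalently if
$\beta(u,V)=W$ for every $u\ne0$. Two maps are \emph{equivalent} if
$\beta'(gu,gv)=h\beta(u,v)$ for some linear isomorphisms $g$ and $h$. For
$\beta'=\beta$ the maps $g$ form the group $\Aut(\beta)$, which acts on $W$
through $h$. The forms $\lambda\circ\beta$ make up a plane $\pi_\beta$ of
$\PG(\bigwedge^2V^*)$. Thus the equivalence classes of nonsingular maps are the
$\PGL(6,q)$-orbits of planes disjoint from the Pfaffian hypersurface. For $q=p$,
taking commutator maps $G/G'\times G/G'\to G'$ identifies them with the
isoclinism classes of ultraspecial groups of order $p^9$.

Put $K=\F_{q^3}$ and $\theta=q^2+q+1$, and let $\N$ and $\Tr$ be the norm and the
trace of $K$ over $\Fq$. A \emph{$q$-semilinear map} is an additive bijection $T$
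of $K^2$ with $T(\lambda u)=\lambda^qT(u)$ for $\lambda\in K$. So $T=MF$, where
$M\in\GL(2,K)$ and $F(x,y)=(x^q,y^q)$. For $u=(x,y)$ and $v=(x',y')$ in $K^2$
write $[u,v]=xy'-x'y$, and define maps $K^2\times K^2\to K$ by
\begin{equation}\label{e:list}
\begin{aligned}
\beta_{\rm H}(u,v)&=[u,v],\\
\beta_{\rm E}(u,v)&=[u,v]+x^q{x'}^{q^2}-x^{q^2}{x'}^q,\\
\beta_T(u,v)&=[u,Tv]-[v,Tu].
\end{aligned}
\end{equation}
The first one is the commutator map of the Heisenberg group over $K$.

Section \ref{s:examples} decides which of these maps are nonsingular and finds
their totally isotropic subspaces of dimension three.

In Section \ref{s:cf} we prove that every nonsingular map is equivalent to one of
them (Theorem \ref{t:cf}). No restriction on $q$ is needed.

Section \ref{s:orbits} determines the equivalences and the automorphism groups.
There are $q+2$ classes for odd $q$ and $q+1$ for even $q$ (Theorem
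\ref{t:orbits}). From this we derive in Section \ref{s:count} the number of
ultraspecial groups of order $p^9$ (Theorem \ref{t:count}). For $p\ge5$ it is a
polynomial in $p$ with leading term $p^{15}/3$, whose coefficients depend only on
$p$ modulo $21$.

\section{The examples}\label{s:examples}

We use Shintani's norm correspondence \cite{Sh} in the following form.

\begin{theorem}[\cite{Sh}]\label{t:shintani}
For every $q$-semilinear map $T$, the $K$-linear map $T^3$ is similar to a matrix
in $\GL(2,q)$. This gives a bijection from the $\GL(2,K)$-conjugacy classes of
$q$-semilinear maps onto the conjugacy classes of $\GL(2,q)$.
\end{theorem}

We say that $T$ is \emph{scalar} if $T^3$ is scalar. Otherwise $T$ is
\emph{split}, \emph{parabolic} or \emph{nonsplit} according as $T^3$ has two, one
or no eigenvalues in $\Fq$. Let $C_T$ be the centralizer of $T$ in $\GL(2,K)$. In
a suitable basis, $T^3\in\GL(2,q)$ and
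\begin{equation}\label{e:cent}
C_T=C_{\GL(2,q)}(T^3).
\end{equation}
Indeed, if $T$ is not scalar, then an element commuting with $T^3$ has the form
$a+bT^3$, and it commutes with $T$ exactly when $a,b\in\Fq$. If $T$ is scalar,
then it is conjugate to some $\lambda F$ with $\lambda\in K^*$, and
$C_{\lambda F}=\GL(2,q)$.

The following notation is kept throughout. Indices $i,j$ are read modulo three.
Let $V_K=V\otimes K$, and let $U=\Hom_{\Fq}(V,K)$ be its dual over $K$. The space
$\bigwedge^2U$ consists of the alternating $\Fq$-bilinear maps $V\times V\to K$,
which we also view as $K$-bilinear forms on $V_K$. The Frobenius map $\sigma$ of
$K$ over $\Fq$ acts on $V_K$, $U$ and $\bigwedge^2U$. For an element $z_0$ of one
of these spaces we write $z_i=\sigma^iz_0$. When $V=K^2$, the coordinate
functions $x_0,y_0$ and their conjugates form a basis of $U$.

Denote by $\omega^{(m)}$ the divided powers of $\omega\in\bigwedge^2U$. The
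element $\omega^{(3)}$ of $\bigwedge^6U$ is the Pfaffian of $\omega$, and in every
characteristic
\begin{equation}\label{e:pf}
\Bigl(\sum_it_i\omega_i\Bigr)^{(3)}=\sum_it_i^3\omega_i^{(3)}
+\sum_{i\ne j}t_i^2t_j\,\omega_i^{(2)}\wedge\omega_j
+t_0t_1t_2\,\omega_0\wedge\omega_1\wedge\omega_2.
\end{equation}

\begin{theorem}\label{t:examples}
\begin{enumerate}
\item The maps $\beta_{\rm H}$ and $\beta_{\rm E}$ are nonsingular. The map
$\beta_T$ is nonsingular if and only if $\tr T^3\ne0$.
\item The number of totally isotropic $\Fq$-subspaces of dimension three is
$q^3+1$ for $\beta_{\rm H}$ and $1$ for $\beta_{\rm E}$. For a nonsingular
$\beta_T$ it is $q+1$, $2$, $1$ or $0$ according as $T$ is scalar, split,
parabolic or nonsplit.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\xi_i$ be the column $(x_i,y_i)^{\top}$ and $\xi_i^*$ the row $(-y_i,x_i)$.
As elements $\omega_0$ of $\bigwedge^2U$, the three maps are
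\begin{equation}\label{e:wedge}
x_0\wedge y_0,\qquad x_0\wedge y_0+x_1\wedge x_2,\qquad \xi_0^*M\xi_1,
\end{equation}
where $T=MF$ and the matrix product is taken in the exterior algebra. In each
case $\omega_0^{(3)}=0$, and $\omega_0^{(2)}$ is respectively zero,
$x_0\wedge y_0\wedge x_1\wedge x_2$, or a multiple of
$x_0\wedge y_0\wedge x_1\wedge y_1$. Hence $\omega_0^{(2)}\wedge\omega_j=0$ for
$j=1,2$, and only the last term of \eqref{e:pf} remains.

Put $\Omega=x_0\wedge y_0\wedge x_1\wedge y_1\wedge x_2\wedge y_2$. In the first
two cases $\omega_0\wedge\omega_1\wedge\omega_2=\Omega$. In the third case use
\[
\xi_i\xi_i^*=-(x_i\wedge y_i)I,\qquad \xi_0^*P\xi_0=(\tr P)\,x_0\wedge y_0,
\]
with $P=MM^\sigma M^{\sigma^2}=T^3$. This gives
$\omega_0\wedge\omega_1\wedge\omega_2=(\tr T^3)\Omega$. The forms to be tested
are $\Tr(\lambda\omega_0)=\sum_i\lambda^{q^i}\omega_i$ with $\lambda\in K^*$.
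Their Pfaffians are $\N(\lambda)\,\omega_0\wedge\omega_1\wedge\omega_2$, which
proves 1.

Let $A$ be totally isotropic of dimension three. For $u\neq0$ the space
$u^\perp=\{v:\beta(u,v)=0\}$ has dimension three, so $A=u^\perp$ for each nonzero
$u\in A$. For $\beta_{\rm H}$ we have $u^\perp=Ku$, and these $q^3+1$ subspaces
are totally isotropic. In the other cases $\omega_i$ has rank four, so
$A\otimes K$ meets the two-dimensional radical $R_i$ of $\omega_i$ nontrivially.

For $\beta_{\rm E}$, the subspace $Y=\{(0,y):y\in K\}$ is totally isotropic and
$R_0\subset Y\otimes K$. Hence $A\cap Y\ne0$, and so $A=Y$.

For $\beta_T$, the radical $R_i$ is the annihilator of
$\la x_i,y_i,x_{i+1},y_{i+1}\ra$. Therefore $V_K=R_0\oplus R_1\oplus R_2$, and
multiplication by $\mu\in K$ on $V=K^2$ induces a scalar on each $R_i$. By
dimension, $A\otimes K$ is the sum of its intersections with the $R_i$. It follows
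that $A=Ku$ for some $u$. Since
$\beta_T(\lambda u,\mu u)=(\lambda\mu^q-\lambda^q\mu)[u,Tu]$, the subspace $Ku$ is
totally isotropic exactly when it is $T$-invariant. A map $\lambda F$ has $q+1$
invariant one-dimensional $K$-subspaces. If $T$ is not scalar, then such subspaces
are precisely the eigenspaces of $T^3$ with eigenvalue in $\Fq$.
\end{proof}

\begin{remark}
For $T(x,y)=(ax^q,y^q)$ one finds $\beta_T(u,v)=x\circ y'-x'\circ y$, where
$x\circ y=xy^q+ax^qy$. So the split and scalar maps give the commutator maps of
Albert's twisted fields \cite{Al}, with the usual condition $\N(a)\ne-1$. The map
$\beta_{\rm E}$ and the parabolic maps are of the shape considered in \cite{Le2}.
\end{remark}

\section{The canonical form}\label{s:cf}

Here $\beta\colon V\times V\to W$ is any nonsingular map. The first step is the
Pfaffian counterpart of the factorization of the determinant of a
three-dimensional semifield, on which \cite{Me} rests.

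\begin{proposition}\label{p:triangle}
The map $\beta$ is equivalent to an element $\omega_0\in\bigwedge^2U$ such that
\begin{equation}\label{e:cond}
\omega_i^{(3)}=0,\qquad \omega_i^{(2)}\wedge\omega_j=0\quad(i\ne j),\qquad
\omega_0\wedge\omega_1\wedge\omega_2\ne0.
\end{equation}
\end{proposition}
\begin{proof}
The Pfaffian defines a cubic curve in $\pi_\beta$ with no $\Fq$-rational point. A
smooth cubic has a rational point by the Hasse bound. An absolutely irreducible
singular cubic has a single singular point, which is rational. So our curve
contains a line over the algebraic closure. This line is not rational, and it
cannot have exactly two conjugates, since they would meet in a rational point.
Thus the curve consists of three conjugate lines defined over $K$. They are not
concurrent, again because there is no rational point.

Let $\omega_0$ represent a vertex of this triangle. Then
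$\omega_0,\omega_1,\omega_2$ represent the three vertices, so the Pfaffian of
$\sum t_i\omega_i$ is a nonzero multiple of the polynomial $t_0t_1t_2$. Comparison
with \eqref{e:pf} gives \eqref{e:cond}. The forms
$\Tr(\lambda\omega_0)=\sum\lambda^{q^i}\omega_i$ are exactly the forms of
$\pi_\beta$. Hence $\omega_0=h\beta$ for an isomorphism $h\colon W\to K$.
\end{proof}

By \eqref{e:cond}, $\omega_0$ has rank two or four. In the second case the
radicals $R_0,R_1,R_2$ of $\omega_0,\omega_1,\omega_2$ are conjugate lines of
$\PG(5,q^3)$, so either any two of them meet or they are pairwise skew. These
alternatives correspond to the two types of pencils of constant rank four found
over $\mathbb C$ by Manivel and Mezzetti \cite{MM}.

If $x_0,y_0\in U$ and their conjugates form a basis of $U$, then
$v\mapsto(x_0(v),y_0(v))$ is an isomorphism $V\to K^2$. It is therefore enough to
write a multiple of $\omega_0$ as in \eqref{e:wedge} in a basis of this kind.

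\begin{proposition}\label{p:meet}
If $\omega_0$ has rank four and $R_1\cap R_2\ne0$, then $\beta$ is equivalent to
$\beta_{\rm E}$.
\end{proposition}
\begin{proof}
Take a nonzero $e_0\in R_1\cap R_2$, so that $e_i\in R_j$ whenever $i\neq j$. The
form $\omega=\omega_0+\omega_1+\omega_2$ is nondegenerate, and hence
\[
x_i=\omega_i(\,\cdot\,,e_i)=\omega(\,\cdot\,,e_i)
\]
is nonzero. A relation $\sum c_ie_i=0$, substituted into $\omega_j$, gives
$c_jx_j=0$. So the $e_i$ are independent, and then so are the $x_i$. As
$x_i(e_j)=0$ for all $i,j$, the space $X=\la x_0,x_1,x_2\ra$ is the annihilator of
$\la e_0,e_1,e_2\ra$.

Choose $y_0\in U$ with $y_0(e_j)=\delta_{0j}$. Then $y_i(e_j)=\delta_{ij}$, and the
$x_i,y_i$ form a basis of $U$. Every $e_j$ is in the radical of
$\omega_0-x_0\wedge y_0$, so this form lies in $\bigwedge^2X$. Consequently
\[
\omega_0=x_0\wedge(y_0+z)+a\,x_1\wedge x_2
\]
with $z\in X$ and $a\in K$, where $a\ne0$ because the rank is four. Replacing
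$y_0$ by $a^{-1}(y_0+z)$, we get $a^{-1}\omega_0=x_0\wedge y_0+x_1\wedge x_2$.
\end{proof}

\begin{proposition}\label{p:skew}
If $\omega_0$ has rank four and the lines $R_i$ are pairwise skew, then $\beta$ is
equivalent to some $\beta_T$.
\end{proposition}
\begin{proof}
Let $U_i\subset U$ be the annihilator of $R_i$. Then
$\omega_i\in\bigwedge^2U_i$, and $\omega_i^{(2)}$ spans $\bigwedge^4U_i$. The
spaces $X_i=U_{i-1}\cap U_i$ are two-dimensional, and any two of them intersect in
$Z=U_0\cap U_1\cap U_2$.

For $j\ne i$, the equation $\omega_j^{(2)}\wedge\omega_i=0$ says that $\omega_i$
has zero image in $\bigwedge^2(U/U_j)$. The natural map
$U_i/(U_i\cap U_j)\to U/U_j$ is an isomorphism. Therefore
\begin{equation}\label{e:zero}
\omega_i\text{ has zero image in }\textstyle\bigwedge^2(U_i/X_i)
\text{ and in }\bigwedge^2(U_i/X_{i+1}).
\end{equation}

If $\dim Z=2$, then $X_i=Z$ and $\omega_i\in Z\wedge U$ for all $i$. This gives
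$\omega_0\wedge\omega_1\wedge\omega_2=0$, against \eqref{e:cond}.

Suppose that $Z=\la z\ra$ has dimension one. Write $X_i=\la z,u_i\ra$ and
$U_i=\la z,u_i,u_{i+1},w_i\ra$. By \eqref{e:zero}, neither $u_{i+1}\wedge w_i$ nor
$u_i\wedge w_i$ occurs in $\omega_i$. So
\[
\omega_i=z\wedge v_i+a_i\,u_i\wedge u_{i+1}
\]
for some $v_i\in U$ and $a_i\in K$. Any two of the terms $z\wedge v_i$ have a
common factor, and so do any two of the terms $u_i\wedge u_{i+1}$. Once more
$\omega_0\wedge\omega_1\wedge\omega_2=0$, a contradiction.

Hence $Z=0$. It follows that $U_i=X_i\oplus X_{i+1}$ and
$U=U_0+U_1=X_0\oplus X_1\oplus X_2$, while \eqref{e:zero} gives
$\omega_0\in X_0\wedge X_1$. For a basis $x_0,y_0$ of $X_0$ we then have
$\omega_0=\xi_0^*M\xi_1$, and $M$ is invertible because the rank is four.
\end{proof}

\begin{theorem}\label{t:cf}
Every nonsingular alternating map $\Fq^6\times\Fq^6\to\Fq^3$ is equivalent to
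$\beta_{\rm H}$, to $\beta_{\rm E}$, or to a map $\beta_T$ with $\tr T^3\ne0$.
\end{theorem}
\begin{proof}
If $\omega_0$ has rank two, write $\omega_0=x_0\wedge y_0$. The last condition in
\eqref{e:cond} shows that the $x_i,y_i$ form a basis, and we obtain
$\beta_{\rm H}$. If the rank is four, apply Propositions \ref{p:meet} and
\ref{p:skew} and Theorem \ref{t:examples}.
\end{proof}

\section{Orbits}\label{s:orbits}

For a nonsingular map $\beta$ in \eqref{e:list}, put
$\Gamma(\beta)=\Aut(\beta)\cap\GL(2,K)$. All maps $\beta_T$ below are assumed to
be nonsingular.

\begin{theorem}\label{t:orbits}
\begin{enumerate}[(i)]
\item Maps from different rows of \eqref{e:list} are inequivalent. The maps
$\beta_T$ and $\beta_{T'}$ are equivalent if and only if ${T'}^3$ is similar to
$\nu T^3$ for some $\nu\in\Fq^*$.
\item The group $\Gamma(\beta)$ has index three in $\Aut(\beta)$. The quotient is
generated by $F$ for $\beta_{\rm H}$ and $\beta_{\rm E}$, and by $T$ for
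$\beta_T$.
\item We have $\Gamma(\beta_{\rm H})=\GL(2,K)$ and
\[
\Gamma(\beta_{\rm E})=\{(x,y)\mapsto(\mu x,\ ax+\mu^{q^2+q-1}y):\mu\in K^*,\ a\in K\}.
\]
Both groups act on $W=K$ through the determinant. Furthermore
$\Gamma(\beta_T)=K^*C_T$, and for $\mu\in K^*$ and $c\in C_T$ the element $\mu c$
acts on $W$ as multiplication by $\mu^{q+1}\det c$.
\item There are $q+2$ classes of nonsingular maps if $q$ is odd and $q+1$ if $q$
is even. Besides $\beta_{\rm H}$ and $\beta_{\rm E}$, these are
$\lfloor q/2\rfloor-1$ split classes, $\lfloor q/2\rfloor$ nonsplit classes and,
for odd $q$ only, one parabolic and one scalar class.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g$ give an equivalence from $\beta$ to $\beta'$, both in \eqref{e:list}. By
the proof of Theorem \ref{t:examples}, $\beta$ and its conjugates represent the
three singular points of the Pfaffian cubic of $\pi_\beta$, and likewise for
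$\beta'$. Hence
\[
\beta'(gu,gv)=\kappa\,\beta(u,v)^{q^j}
\]
for some $\kappa\in K^*$ and some $j$. In particular the rank of $\omega_0$ and
the mutual position of the radicals are invariants, and they separate the three
rows.

The map $F$ is an automorphism of $\beta_{\rm H}$ and of $\beta_{\rm E}$ with
$j=1$. The map $T=MF$ is an automorphism of $\beta_T$ with $j=1$, because
$[Tu,Tv]=\det M\cdot[u,v]^q$. After composing $g$ with a power of $F$ or $T$, we
may assume $j=0$. We shall see that $g$ is then $K$-linear, which gives (ii).

Let $U_i$ be the annihilator of the radical of $\omega_i$. It depends only on the
row of \eqref{e:list}, and it is preserved by $f\mapsto f\circ g$. The space
$\la x_0,y_0\ra$ equals $U_0$ for $\beta_{\rm H}$ and $U_2\cap U_0$ for $\beta_T$.
So in these two cases $g$ is $K$-linear, and the assertion on
$\Gamma(\beta_{\rm H})$ is clear.

For $\beta_{\rm E}$, the map $g$ preserves the point $R_1\cap R_2=\la e_0\ra$.
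Since $x_0$ is proportional to $\omega_0(\,\cdot\,,e_0)$, we get
$x_0\circ g=\mu x_0$. Also $y_0\circ g\in U_0$, say
$y_0\circ g=ax_0+bx_1+cx_2+dy_0$. The transform of $\omega_0$ is
\[
\mu\,x_0\wedge(bx_1+cx_2+dy_0)+\mu^{q+q^2}x_1\wedge x_2 .
\]
It is a multiple of $\omega_0$ exactly when $b=c=0$ and $\mu d=\mu^{q+q^2}$, and
then $\kappa=\det g$.

For $g\in\GL(2,K)$ we have $\beta_{gTg^{-1}}(gu,gv)=\det g\cdot\beta_T(u,v)$.
Moreover $\lambda\beta_T=\beta_{\lambda T}$, and $\beta_T$ determines $T$ by
\eqref{e:wedge}. So $g$ is an equivalence from $\beta_T$ to $\beta_{T'}$ with
$j=0$ if and only if $T'=\lambda gTg^{-1}$ for some $\lambda\in K^*$. As
$(\lambda T)^3=\N(\lambda)T^3$, Theorem \ref{t:shintani} completes the proof of
(i). If $T'=T$, then $\tr T^3\ne0$ forces $\N(\lambda)=1$. Write
$\lambda=\mu^{q-1}$. Then $gTg^{-1}=\mu T\mu^{-1}$, so $g\in\mu C_T$. Conversely
$\beta_T(\mu cu,\mu cv)=\mu^{q+1}\det c\cdot\beta_T(u,v)$ for $\mu\in K^*$ and
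$c\in C_T$. This proves (iii).

By (i), the classes of maps $\beta_T$ correspond to the conjugacy classes of trace
one in $\GL(2,q)$. Their characteristic polynomials are $t^2-t+\delta$ with
$\delta\in\Fq^*$. A double root occurs only for odd $q$ and $\delta=1/4$, and it
gives a scalar and a parabolic class. The split classes correspond to the
two-element sets $\{a,1-a\}\subset\Fq^*$, of which there are
$\lfloor q/2\rfloor-1$. The other $\lfloor q/2\rfloor$ polynomials are
irreducible. Now (iv) follows from Theorem \ref{t:cf}.
\end{proof}

In an ultraspecial group of order $p^9$, the abelian subgroups of order $p^6$ are
the preimages of the totally isotropic subspaces of dimension three. Hence
Theorems \ref{t:examples} and \ref{t:orbits} give the following.

\begin{corollary}\label{c:isoclinism}
For odd $p$, the ultraspecial groups of order $p^9$ form $p+2$ isoclinism classes.
The number of abelian subgroups of order $p^6$ is $0$ in $(p-1)/2$ classes, $1$ in
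two classes, $2$ in $(p-3)/2$ classes, $p+1$ in one class and $p^3+1$ in one
class. For $p=2$ there are three classes, with $0$, $1$ and $9$ such subgroups.
\end{corollary}

\begin{remark}
Every other semi-extraspecial group of order at most $p^{10}$ has
$|G'|\le p^2$. Together with \cite{LeMa}, the corollary therefore completes the
enumeration of the isoclinism classes up to that order.
\end{remark}

\section{Enumeration}\label{s:count}

From now on $q=p$ is prime. A $p$-group whose centre equals $G'$, and in which
$G'$ and $G/G'$ are elementary abelian, is determined by its commutator map
$\beta$ and its $p$-th power map $f\colon V\to W$, see \cite{Hi}. For odd $p$, $f$
can be any linear map. For $p=2$, $f$ can be any quadratic map with polarization
$\beta$. Two groups with the same $\beta$ are isomorphic exactly when their power
maps lie in one orbit of $\Aut(\beta)$, acting by $f\mapsto hfg^{-1}$. Let
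$n(\beta)$ be the number of these orbits.

Put $k=p^6+p^3+1$. Let $\varepsilon=1$ if $p\equiv2,4\pmod 7$ and $\varepsilon=0$
otherwise. For $g\in\GL(2,K)$ let $\varphi(g)=\dim_K\ker(g-1)$. Note that
\begin{equation}\label{e:coprime}
p,\quad p^2,\quad p^2+p-1\quad\text{are all prime to }p^3-1,
\end{equation}
since the last number is $1$ modulo $p-1$ and $-2$ modulo the odd number $\theta$.

Each $f\in\Hom_{\F_p}(K^2,K)$ can be written uniquely as
$f(v)=\sum_{i=0}^2[w_i,v]^{p^{3-i}}$ with $w_i\in K^2$. If $g\in\Gamma(\beta)$ acts
on $W$ as multiplication by $\kappa$, then it acts on these triples by
\begin{equation}\label{e:action}
w_i\mapsto\kappa^{p^i}(\det g)^{-1}gw_i .
\end{equation}

\begin{proposition}\label{p:burnside}
Let $\beta$ be a nonsingular map in \eqref{e:list}. Let $L$ be the number of orbits
of $\Gamma(\beta)$ under \eqref{e:action}, and let $S$ be the mean value of
$p^{3\varphi(g^3)}$ over the $p$-semilinear elements $g$ of $\Aut(\beta)$. Then
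$n(\beta)=(L+2S)/3$.
\end{proposition}
\begin{proof}
We first count the orbits of $\Aut(\beta)$ on $\Hom(V,W)$. Let $g\in\Aut(\beta)$
be $p$-semilinear. Then $\det g^3\in\F_p$, and $g^3$ acts on $W$ through its
determinant. For $\beta_T$ this holds because $g=\mu cT$ with $c\in C_T$, so that
\begin{equation}\label{e:cube}
g^3=\N(\mu)c^3T^3\in C_T .
\end{equation}
Hence $g^3$ acts by $w_i\mapsto g^3w_i$. The $i$-th summand of $\Hom(V,W)$ is a
$K$-space under multiplication of values. The element $g$ acts on it
$p$-semilinearly, and the fixed space of $g^3$ in it has $K$-dimension
$\varphi(g^3)$. By Galois descent, $g$ has $p^{\varphi(g^3)}$ fixed points in each
summand, so $p^{3\varphi(g^3)}$ in all. The third coset of $\Gamma(\beta)$ consists
of the inverses of these elements $g$. Burnside's lemma gives $(L+2S)/3$ orbits,
which settles the case of odd $p$.

For $p=2$ the power maps form an affine space over $\Hom(V,W)$. The numbers of
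fixed points are the same as above, provided that every $g\in\Aut(\beta)$ has a
fixed point. A group of odd order acting on an affine $\F_2$-space fixes a point,
so it suffices to check this for the $2$-part of $g$. The only class $\beta_T$ is
nonsplit, with $|\Aut(\beta_T)|=63$. For $\beta_{\rm H}$ and $\beta_{\rm E}$, a
nontrivial $2$-element is conjugate to $(x,y)\mapsto(x,ax+y)$ for some $a\ne0$.
This map fixes $xy+a^{-1}y^2$ and $xy+a^{-1}y^2+x^6$, whose polarizations are
$\beta_{\rm H}$ and $\beta_{\rm E}$.
\end{proof}

\begin{proposition}\label{p:H}
For $\beta_{\rm H}$ we have $L=p^6+p^4+2p+3$ and $S=1+2\theta$.
\end{proposition}
\begin{proof}
With $D=\det g$, the action is $w_i\mapsto D^{p^i-1}gw_i$. We sort the triples by
the dimension of their $K$-span. The zero triple is one orbit.

The $\SL(2,K)$-orbits of nonzero triples $(t_0w,t_1w,t_2w)$ correspond to the $k$
points $(t_0:t_1:t_2)$ of $\PG(2,K)$. On these, $D$ acts as
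$\mathrm{diag}(D,D^p,D^{p^2})$. The group $K^*/\F_p^*$ fixes the three coordinate
points and is semiregular on the others. This gives
$3+(k-3)/\theta=3+(p-1)(p^3+2)$ orbits.

The $\SL(2,K)$-orbits of spanning triples correspond to the nonzero vectors
$([w_0,w_1],[w_0,w_2],[w_1,w_2])$ of $K^3$. Their entries are multiplied by $D^p$,
$D^{p^2}$ and $D^{p^2+p-1}$. By \eqref{e:coprime} this action is semiregular, with
$k$ orbits. Adding up gives $L$.

By Theorem \ref{t:shintani} and \eqref{e:cent}, the proportion of the
$p$-semilinear maps that are conjugate to $T$ equals the proportion of the
elements of $\GL(2,p)$ that are similar to $T^3$. So $S$ is the mean of
$p^{3\varphi}$ on $\GL(2,p)$, that is, the number of orbits of $\GL(2,p)$ on
$2\times3$ matrices over $\F_p$. These orbits correspond to the $1+2\theta$
subspaces of $\F_p^3$ of dimension at most two.
\end{proof}

\begin{proposition}\label{p:E}
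For $\beta_{\rm E}$ we have $L=1+k(p^6+1)+6\varepsilon$ and $S=1+\theta(p^2+1)$.
\end{proposition}
\begin{proof}
Write $w_i=(s_i,t_i)$, so that $s,t\in K^3$. The normal subgroup $\mu=1$ of
$\Gamma(\beta_{\rm E})$ acts by $(s,t)\mapsto(s,t+as)$. By \eqref{e:action}, the
subgroup $a=0$ acts by
\[
s_i\mapsto\mu^{2-p^i}s_i,\qquad t_i\mapsto\mu^{p^2+p-p^i}t_i .
\]
The exponents for the $t_i$ are those in \eqref{e:coprime}. So the triples with
$s=0$ form $1+k$ orbits.

It remains to count the orbits of $K^*$ on the $(p^9-1)p^6$ pairs $(s,t+Ks)$ with
$s\ne0$. Suppose that $\mu\ne1$ fixes such a pair and that $s_i\ne0$. Then
$\mu^{p^i}=\mu^2$, and applying this three times gives $\mu=\mu^8$. So $\mu$ has
order seven and $p^i\equiv2\pmod7$, while $p^3\equiv1\pmod 7$. This is possible
exactly when $\varepsilon=1$, and then for six elements $\mu$ and a single index
$i$. The fixed pairs are those with $s_j=t_j=0$ for $j\ne i$, and there are
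$p^3-1$ of them. Burnside's lemma yields $kp^6+6\varepsilon$ orbits.

Now let $g=g_0F$, where $g_0\in\Gamma(\beta_{\rm E})$ has parameters $\mu,a$. Then
$g^3$ is triangular with both diagonal entries equal to $\N(\mu)$. So
$\varphi(g^3)=0$ unless $\N(\mu)=1$. If $\N(\mu)=1$, conjugation by a diagonal
element of $\Gamma(\beta_{\rm E})$ makes $\mu=1$ and multiplies $a$ by a nonzero
constant. For $\mu=1$ the off-diagonal entry of $g^3$ is $\Tr(a)$. Therefore
\[
S=1+\frac{(p^6-1)+(p-1)(p^3-1)}{p(p-1)}=1+\theta(p^2+1).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:T}
For $\beta_T$ we have $L=1+ka$ and $S=1+\theta b$, with $a$ and $b$ as below. Here
$r$ is the number of $c\in C_T/\F_p^*$ for which $c^3T^3$ is scalar.
\[
\begin{array}{l|c|c}
T&a&b\\ \hline
\text{split}&(p^9-1)/(p-1)+2&2+r\theta\\
\text{nonsplit}&(p^9+1)/(p+1)&r(p^2-p+1)\\
\text{parabolic}&p^8+1&1+rp^2\\
\text{scalar}&p^6+p^4+p^2+2&2+r
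\end{array}
\]
\end{proposition}
\begin{proof}
We regard $C_T$ as a subgroup of $\GL(2,p)$, as in \eqref{e:cent}. By
\eqref{e:action}, the element $\mu c$ acts on $w_0,w_1,w_2$ as
$\mu^pc$, $\mu^{p^2+p-1}c$, $\mu^{p^2}c$. If $\mu\notin\F_p$, then the three scalar
factors lie in $K\setminus\F_p$ by \eqref{e:coprime}. The eigenvalues of $c$ lie in
$\F_{p^2}$, so only the zero triple is fixed. An element $c\in C_T$ fixes
$p^{9\varphi(c)}$ triples. Let $m$ be the number of $c\in C_T$ with $\varphi(c)=1$.
Since $|\Gamma(\beta_T)|=\theta|C_T|$,
\[
L=1+\frac{(p^{18}-1)+m(p^9-1)}{\theta|C_T|}=1+k\,\frac{p^9+1+m}{|C_T/\F_p^*|}.
\]
In the order of the table, $|C_T/\F_p^*|$ is $p-1$, $p+1$, $p$, $p^3-p$, and $m$ is
$2p-4$, $0$, $p-1$, $p^3-2p-1$. This gives $a$.

For $\gamma\in\GL(2,p)$, the mean of $p^{3\varphi(\nu\gamma)}$ over $\nu\in\F_p^*$
is $1+\theta e(\gamma)$. Here $e(\gamma)=p^3+1$ if $\gamma$ is scalar, and
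otherwise $e(\gamma)$ is the number of fixed points of $\gamma$ on $\PG(1,p)$. By
\eqref{e:cube}, $b$ is the mean of $e(c^3T^3)$ over $C_T/\F_p^*$. In the first
three cases the nonidentity elements of this group have $2$, $0$ and $1$ fixed
points respectively, and the stated values follow.

In the scalar case the group is $\PGL(2,p)$. As it is sharply $3$-transitive, its
elements have on average one fixed point and one point lying in a $3$-cycle. So
$c^3$ has on average two fixed points. For each of the $r$ elements with $c^3=1$,
the value $e(c^3)$ exceeds the number of fixed points by $p^3-p$. Hence $b=2+r$.
\end{proof}

\begin{theorem}\label{t:count}
Up to isomorphism there are $5809$ ultraspecial groups of order $2^9$ and
$3\,289\,459$ of order $3^9$. For $p\ge5$, let $\chi=\pm1$ be congruent to $p$
modulo $3$. Then the number of ultraspecial groups of order $p^9$ is
\begin{multline*}
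\frac13\Bigl(p^{15}-p^{14}+p^{12}-p^{11}-p^{10}+p^9-2p^8+p^5+p^4+p^3-p^2\\
+8p+7-2\chi p(p^2+p+1)\Bigr)+2\varepsilon,
\end{multline*}
where $\varepsilon=1$ if $p\equiv2,4\pmod7$ and $\varepsilon=0$ otherwise.
\end{theorem}
\begin{proof}
We add the numbers $n(\beta)$ over the classes in Theorem \ref{t:orbits}. For
$p=2$ the only nonsplit class has $r=0$, and the propositions give
$n(\beta_{\rm H})=39$, $n(\beta_{\rm E})=1608$ and $n(\beta_T)=4162$.

Let $p$ be odd. Put $A=(p^6+1)+\sum a$ and $B=2+(p^2+1)+\sum b$, where the sums run
over the $p$ classes $\beta_T$. By Propositions \ref{p:burnside}--\ref{p:T} the
total is
\begin{equation}\label{e:total}
p+2+2\varepsilon+\tfrac13\bigl(p^6+p^4+2p+2+kA+2\theta B\bigr).
\end{equation}
There are $(p-3)/2$ split and $(p-1)/2$ nonsplit classes, whence
\[
A=p^9-p^8-p^4-p^2+p-1 .
\]

Taking the ratio of the eigenvalues identifies $C_T/\F_p^*$ with a cyclic group of
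order $p-1$ in the split case, and of order $p+1$ in the nonsplit case. The classes
of either type correspond to the pairs $\{\rho,\rho^{-1}\}$ with $\rho\ne\pm1$ in
that group, and $r$ is the number of cube roots of $\rho$ in it. So the sum of $r$
over the classes of one type is half the number of elements $t$ with $t^6\ne1$. For
$p\ge5$ these sums are $(p-5)/2-\chi$ and $(p-3)/2+\chi$. Moreover $r=1$ in the
parabolic class, and $r=1+p(p+\chi)$ in the scalar class, because $\PGL(2,p)$ has
$p(p+\chi)$ elements of order three. It follows that
\[
B=p^3-p^2+p-\chi p .
\]
For $p=3$ the nonsplit, parabolic and scalar classes have $r=1$, $0$ and $9$, so
$B=31$. Substituting into \eqref{e:total} finishes the proof.
\end{proof}

\begin{remark}
By Theorem \ref{t:examples}, the ultraspecial groups of order $2^9$ with no abelian
subgroup of order $2^6$ are those of the nonsplit class. Their number, $4162$,
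agrees with the result of the \textsc{Magma} computation reported in
\cite[Section 7]{Le}.
\end{remark}

\end{document}
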